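\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\cvx}{\operatorname{elic}_{\mathrm{cvx}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\one}{\mathbf{1}}

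\title{Point forecasting with convex scoring functions:\\ existence and the cost in dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Squared error, quantile loss and Huber loss are convex in the forecast, while many other consistent scoring functions are not. We study which statistical functionals can be recovered, through a link function, from the minimizer of an expected convex score, and how many dimensions this requires. On a compact class of distributions, every continuous functional that is a nondegenerate minimizer of a smooth expected score can be recovered exactly from a strongly convex score in finitely many dimensions. The number of dimensions cannot be bounded in terms of the dimension of the functional. For each $d$ there is a smooth, elicitable and identifiable functional with values in the plane that no convex score in $d$ dimensions recovers, whatever the link. Without compactness, there is one for which no finite dimension suffices. In contrast, expected shortfall requires exactly two dimensions, where at least three had been conjectured.
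\vspace{10pt}

\noindent\textbf{Keywords:} Consistent scoring function; Convex surrogate; Elicitability; Elicitation complexity; Expected shortfall; Huber loss; M-estimation.
\end{abstract}

%%%%%%%%
\section{Introduction}\label{s:intro}
%%%%%%%%

A point forecast summarizes a predictive distribution by the value of a functional, such as a mean, a quantile or a pair of risk measures. A scoring function is \textit{strictly consistent} for the functional if its expectation is minimized precisely by the correct value, and the functional is then \textit{elicitable} \citep{gneiting2011}. Such a scoring function is used both to rank forecast systems and to fit them. For fitting, it matters a great deal whether the score is convex in the forecast. The usual scores for means, quantiles and expectiles are convex, and so is the generalized Huber loss with which \cite{taggart2022} interpolates between them. The joint scores for value-at-risk and expected shortfall are not, and neither are many of the losses used in robust statistics.

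One may try to restore convexity by issuing an auxiliary forecast $u\in\RRR^d$, scoring it with a convex function, and converting it to the requested functional by a fixed link. The least $d$ for which this works is the \textit{convex elicitation complexity} of the functional. Determining it is the convex form of the questions raised by \cite{fkb2016}; see \cite{fk2021} and \cite{ffw2021}. For real-valued elicitable functionals the answer is as good as possible. Under regularity conditions one dimension suffices, as shown by \cite{ff2018} for finitely many outcomes and by \cite{barczy2024} for general outcome sets. For vector-valued functionals, two basic questions have to our knowledge remained open. Is some finite dimension always enough? If so, is it controlled by the dimension of the functional?

This paper answers both. The answer to the first is yes, for all regular functionals on compact classes of distributions (Theorem~\ref{th:existence}). Thus smooth nonconvex M-estimation, on a compact class where it is well posed, reaches no functional that smooth strongly convex M-estimation followed by a link cannot reach.

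The answer to the second is no, already for functionals with values in $\RRR^2$ (Theorem~\ref{th:gap}). Their convex elicitation complexity can be arbitrarily large, even when the outcome set is finite and every expected score is smooth with a single, nondegenerate critical point. With countably many outcomes it can be infinite. These lower bounds assume no smoothness of the convex score and nothing at all about the link.

Earlier lower bounds on convex elicitation complexity use the fact that a convex score in $d$ dimensions has $d$ first-order conditions, each linear in the distribution \citep{agarwal2015,ramaswamy2016,ffw2021}; for a recent application see \cite{zhang2026}. A smooth nonconvex score with a single critical point has the same property, so that method cannot give a bound larger than two for our examples. The unbounded gap studied by \cite{jia2026} is a different one, between identification and elicitation. Our argument uses convexity between distant forecasts. Its closest antecedent is a theorem of \cite{chornomaz2024} on sign-rank, which is discussed in Section~\ref{ss:systems}.

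The prominent candidate for a gap between ordinary and convex elicitation was expected shortfall. It is elicitable jointly with value-at-risk \citep{fz2016}, and \cite{ffw2021} conjectured that a convex score would need at least three dimensions. We show by a short construction that two suffice (Theorem~\ref{th:bayes}). The construction also covers trimmed means and minimal expected Huber loss.

Section~\ref{s:examples} gives two motivating examples and Section~\ref{s:definitions} the definitions. Upper and lower bounds occupy Sections~\ref{s:existence} and~\ref{s:gap}, and Section~\ref{s:conclusion} concludes. The appendix contains the proofs.

%%%%%%%%
\section{Hidden convexity in scores for Huber functionals and expected shortfall}\label{s:examples}
%%%%%%%%

Whether a score is convex depends on the coordinates in which the forecast is expressed.

\begin{example}
Let $a,b>0$ and $\alpha\in(0,1)$. \cite{taggart2022} shows that, under regularity conditions, the consistent scoring functions $S$ for the Huber functional with these parameters are indexed by convex functions $\phi$. When $\phi''$ is continuous and positive,
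\[
\frac{\partial S}{\partial x}(x,y)=\phi''(x)V(x,y),\qquad V(x,y)=|1_{\{x\geq y\}}-\alpha|\max(\min(x-y,b),-a).
\]
For $\phi(x)=e^x$ the score is not convex in $x$. However, its derivative with respect to $u=\phi'(x)$ is $V$, which is nondecreasing. So each of these scores is convex in the coordinate $u$ supplied by its own mixing measure. This is the canonical link familiar from binary prediction \citep{reid2010}.
\end{example}

\begin{example}\label{ex:es}
Write $t_+=\max(t,0)$. The expected shortfall at level $\alpha\in(0,1)$ of a distribution $F$ with finite mean is
\begin{equation}\label{eq:es}
\ES_\alpha(F)=\min_{v\in\RRR}\EEE_F\Big[v+\frac{(Y-v)_+}{1-\alpha}\Big],
\end{equation}
and the minimizers are the $\alpha$-quantiles of $F$ \citep{ru2002}. For positive outcomes, a widely used score for a quantile forecast $v$ and an expected shortfall forecast $x>0$ is
\[
\log x+\frac1x\Big(v+\frac{(y-v)_+}{1-\alpha}\Big)
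\]
\citep{fz2016,patton2019}. It is not convex in $(v,x)$. In the coordinates $s=-\log x$ and $t=v/x$ it becomes
\begin{equation}\label{eq:fz0}
t-s+\frac{(e^sy-t)_+}{1-\alpha},
\end{equation}
which is convex on $\RRR^2$.
\end{example}

These examples might suggest that nonconvexity is always the result of a poor choice of coordinates. We will see that for regular functionals this is true, provided that extra coordinates are allowed, and that there is no limit to how many may be needed.

%%%%%%%%
\section{Functionals, scoring functions and convex surrogates}\label{s:definitions}
%%%%%%%%

Outcomes lie in a Polish space $\cY$, and $\F$ is a class of Borel probability measures on $\cY$ with the topology of weak convergence. The symbol $\EEE_F$ denotes expectation when the outcome $Y$ has distribution $F$. A \textit{functional} is a map $\T:\F\to\RRR^k$. A \textit{scoring function} is a real function $S(x,y)$ of a forecast $x$ and an outcome $y$ that is integrable in $y$ under each $F\in\F$. We do not require it to be nonnegative. Gradients $\nabla$ and Hessians $\nabla^2$ refer to the forecast argument, $\succeq$ is the semidefinite order, and `smooth' means infinitely differentiable.

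\begin{definition}\label{def:surrogate}
A \textit{convex surrogate of dimension $d$} consists of an open convex set $U\subseteq\RRR^d$, a scoring function $L:U\times\cY\to\RRR$ and an arbitrary map $\psi:U\to\RRR^k$, called the \textit{link}. We require that $L(\cdot,y)$ be convex for every $y$ and that $\EEE_FL(\cdot,Y)$ attain its minimum for every $F\in\F$. The surrogate \textit{recovers} $\T$ if
\[
\psi(u)=\T(F)\quad\text{whenever $F\in\F$ and $u$ minimizes $\EEE_FL(\cdot,Y)$.}
\]
The \textit{convex elicitation complexity} $\cvx(\T)$ is the least dimension of a convex surrogate that recovers $\T$, and is infinite if there is none.
\end{definition}

This follows \cite{ffw2021}, who take $U=\RRR^d$. Allowing other domains strengthens our lower bounds. In the upper bounds we say when $U=\RRR^d$.

The next definition collects the usual smoothness conditions of M-estimation.

\begin{definition}\label{def:regular}
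Suppose that $\F$ is compact. A continuous functional $\T:\F\to\RRR^k$ is \textit{regular} if there are an open set $O\supseteq\T(\F)$ and a scoring function $S:O\times\cY\to\RRR$ with the following properties.
\begin{enumerate}
\item[(R1)] The functions $S$, $\nabla S$ and $\nabla^2S$ exist and are jointly continuous. For every compact $B\subset O$, the function $y\mapsto\sup_{x\in B}(|S|+|\nabla S|+\|\nabla^2S\|)(x,y)$ is uniformly integrable over $\F$.
\item[(R2)] For every $F\in\F$, the expected score $\EEE_FS(\cdot,Y)$ has zero gradient and positive definite Hessian at $\T(F)$.
\end{enumerate}
\end{definition}

The class $\F$ need not be convex, and $\T(F)$ need only be a local minimizer. If $\T(F)$ is the unique global minimizer and stays in a compact subset of $O$, then continuity of $\T$ follows from (R1), because the expected score is jointly continuous in $(x,F)$. Uniform integrability is automatic when $\cY$ is compact. Examples include Tukey's biweight location functional and the Student $t$ location--scale functional, on any compact class on which (R1) holds and the minimizer is unique, nondegenerate and confined to a compact set.

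%%%%%%%%
\section{Existence of convex surrogates}\label{s:existence}
%%%%%%%%

\subsection{Regular functionals}

Our first main result says that convexity places no further restriction on regular functionals.

\begin{theorem}\label{th:existence}
Suppose that $\F$ is compact and that $\T:\F\to\RRR^k$. The following are equivalent.
\begin{enumerate}
\item $\T$ is a smooth function of a regular functional.
\item For some finite $d$, the functional $\T$ is recovered by a convex surrogate with $U=\RRR^d$ and a smooth link, whose score $L$ satisfies \textup{(R1)} and $\nabla^2L(u,y)\succeq I$ for all $u$ and $y$.
\end{enumerate}
In particular, every regular functional has finite convex elicitation complexity.
\end{theorem}

It is easy to approximate $\T$ by a function of finitely many expectations, and expectations have convex scores. The content of the theorem is that recovery can be made exact. The proof adds to $S$ a heavily weighted quadratic score for such expectations, and then changes coordinates twice. One change measures the forecast relative to the approximation. The other transfers the nonconvex part of $S(\cdot,y)$ to a term that does not depend on $y$. That term inherits positive curvature from the \textit{expected} score.

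\subsection{Bayes risks and expected shortfall}

For an important family of nonsmooth functionals, the dimension is small and the surrogate explicit.

\begin{theorem}\label{th:bayes}
\begin{enumerate}
\item For $1\leq j\leq n$, let $\rho_j:\RRR^{d_j}\times\cY\to\RRR$ be a scoring function that is convex in the forecast. Suppose that $B_j(F)=\min_v\EEE_F\rho_j(v,Y)$ is attained for all $F\in\F$. Then, for all real $c_1,\dots,c_n$,
\[
\cvx\Big(\sum_{j=1}^nc_jB_j\Big)\leq1+\sum_{j=1}^nd_j.
\]
\item Let $\F$ be a class of distributions on $\RRR$ with finite mean that contains all distributions on some three-point set. Then $\cvx(\ES_\alpha)=2$ for each $\alpha\in(0,1)$. If the set of outcomes is bounded below, one can take $U=\RRR^2$.
\end{enumerate}
\end{theorem}

The lower bound in part (2) is due to \cite{ffw2021}, and we include a short proof for our setting. The upper bound disproves their conjecture. The scores in part (1) are of the type found by \cite{fz2016} and \cite{fk2021}, written in coordinates in which they are perspectives of convex functions. Perspectives have long been used to estimate scale by convex optimization \citep{huber1981,combettes2020}, and a related change of parameters makes log-likelihoods concave \citep{pratt1981}.

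\begin{example}
The minimal expected generalized Huber loss is a robust measure of spread, with convex elicitation complexity at most two. A mixture of $n$ expected shortfalls has complexity at most $n+1$. The trimmed mean between levels $\alpha<\beta$ equals $((1-\alpha)\ES_\alpha-(1-\beta)\ES_\beta)/(\beta-\alpha)$, and so has complexity at most three.
\end{example}

%%%%%%%%
\section{The dimension of convex surrogates}\label{s:gap}
%%%%%%%%

\subsection{An unbounded gap in the plane}

Call a scoring function $S:\RRR^2\times\cY\to\RRR$ \textit{well posed} if, for every distribution $F$ on $\cY$, the expected score is smooth and has exactly one critical point $\T(F)$, and this point is a global minimizer with positive definite Hessian. Then $S$ is strictly consistent for $\T$, and $\nabla S$ is an identification function:
\[
\T(F)=x\iff\EEE_F\nabla S(x,Y)=0.
\]
So each level set of $\T$ is cut out by two linear equations. If $\cY$ is finite then $\T$ is smooth by the implicit function theorem, and hence regular. The following is our second main result. In it, $\F$ is the class of all distributions on $\cY$.

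\begin{theorem}\label{th:gap}
\begin{enumerate}
\item For every $d\geq1$ there are a finite set $\cY$ and a well-posed scoring function on $\RRR^2\times\cY$ whose functional satisfies $\cvx(\T)>d$. Moreover, there is an $\varepsilon>0$ such that every convex surrogate of dimension at most $d$ has $|\psi(u)-\T(F)|>\varepsilon$ for some $F$ and some minimizer $u$ of $\EEE_FL(\cdot,Y)$.
\item There are a countable set $\cY$ and a well-posed scoring function on $\RRR^2\times\cY$ whose functional satisfies $\cvx(\T)=\infty$.
\end{enumerate}
\end{theorem}

Part (1) shows that the dimension in Theorem~\ref{th:existence} is not bounded by any function of $k$ once $k\geq2$. Part (2) shows that compactness cannot be dropped from that theorem.

In the examples, each outcome asks that the forecast lie on a given side of a given curve, and the score penalizes forecasts on the wrong side. We first describe the combinatorics of the curves, then show that it obstructs convex surrogates, and finally draw the curves in the plane. The dimension $d$ is fixed throughout.

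\subsection{Patterns}

A \textit{pattern} consists of two nonempty finite sets, whose elements are called \textit{curves} and \textit{points}, and a sign for each pair of a curve and a point. Its \textit{outcomes} are the pairs $(\gamma,+)$ and $(\gamma,-)$, where $\gamma$ is a curve, and these two outcomes are \textit{opposite}. A point $x$ \textit{satisfies} $(\gamma,s)$ if the sign of the pair $(\gamma,x)$ is $s$. A \textit{subpattern} is obtained by keeping some curves and some points. An outcome of the pattern is \textit{harmless} for a subpattern $Z$ if every point of $Z$ satisfies it.

\begin{definition}\label{def:depth}
Every pattern has \textit{depth} $0$. A pattern has \textit{depth} $k+1$ if there are finite index sets $I$ and $J$, subsets $I_j^+,I_j^-\subseteq I$ for $j\in J$, and subpatterns $Z_i$ ($i\in I$) and $Z_j^1,Z_j^2$ ($j\in J$) of depth $k$, for which the following hold. Here $\Lambda_j$ is the set of curves belonging to $Z_j^1$ or $Z_j^2$.
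\begin{enumerate}
\item[(P1)] For every family $(u^i)_{i\in I}$ in $\RRR^d$ there is a $j\in J$ with
\[\conv\{u^i:i\in I_j^+\}\cap\conv\{u^i:i\in I_j^-\}\neq\emptyset.\]
\item[(P2)] If $\gamma\in\Lambda_j$ and $i\in I_j^s$, then $(\gamma,s)$ is harmless for $Z_i$.
\item[(P3)] If $\gamma\notin\Lambda_j$, then each of $(\gamma,+)$ and $(\gamma,-)$ is harmless for at least one of $Z_j^1$ and $Z_j^2$.
\end{enumerate}
The subpatterns $Z_i$, $Z_j^1$ and $Z_j^2$ are called the \textit{parts} of the pattern.
\end{definition}

By (P1) there is a $j$ for which $I_j^+$ and $I_j^-$ are both nonempty. Applying (P2) and (P3) to this $j$ shows that \textit{every outcome is harmless for some part}.

\subsection{A lower bound for convex scores}\label{ss:systems}

Let $\cY$ be the set of outcomes of a pattern. For a weight vector $p\in(0,\infty)^\cY$ and a point $x$, let $\err(p,x)$ be the total weight of the outcomes that $x$ does not satisfy. We say that $p$ \textit{$\eta$-forces} the outcome $y$ if
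\[
\err(p,x)\leq\eta\,p_y\quad\text{for some point $x$,}
\]
and that $p$ is \textit{$\delta$-interior} if each coordinate is at least $\delta$ times the sum of the coordinates. Neither property changes when $p$ is rescaled.

A \textit{convex system} $(U,L)$ is a nonempty compact convex set $U\subset\RRR^d$ together with a map $L=(L_y)_{y\in\cY}:U\to\RRR^\cY$ whose components are convex and Lipschitz. A \textit{minimizer for $p$} is a minimizer of $p\cdot L$ over $U$. Let $\Min(U,L)$ be the set of all minimizers for all $p\in(0,\infty)^\cY$. The system is \textit{$(\eta,\delta)$-separating} if no two $\delta$-interior vectors that $\eta$-force opposite outcomes have a common minimizer. Write $\cH^k$ for $k$-dimensional Hausdorff outer measure.

\begin{proposition}\label{prop:lower}
For every pattern of depth $k$ and every $\eta>0$ there is a $\delta>0$ such that every $(\eta,\delta)$-separating convex system satisfies $\cH^k(\Min(U,L))>0$. In particular, when $k=d+1$ no such system exists.
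\end{proposition}

To see the role of (P1), suppose that the outcomes satisfied by any one point could all be given their smallest possible scores at once. Then (P1) and convexity would produce a forecast that is best for two opposite outcomes. This is the reason behind the theorem of \cite{chornomaz2024} that sign-rank bounds the dimension of their `exact' reductions, which by definition preserve realizability. A general surrogate has no such property. It may, for instance, spend coordinates on auxiliary expectations, as the surrogate of Theorem~\ref{th:existence} does.

The proof deals with this by showing that, in every case, the weight of some harmless outcome $y$ can be used to hold $L_y$ at any level in an interval. Each of these level sets must still separate a pattern of depth $k-1$. Every level of the pattern therefore costs one dimension.

\subsection{Patterns in the plane}

Straight lines cannot produce (P1) when $d\geq2$, since the points themselves could serve as the $u^i$. Arbitrarily slight bending of the lines is enough.

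A \textit{box} with \textit{axis} $\ell$ and radius $r$ is a set $\{(t,z):|t-t_0|\leq r,\ |z-\ell(t)|\leq r\}$, where $\ell$ is an affine function. Let $\Gamma$ be a smooth function on $\RRR^2$ supported in the interior of the box. A pattern is \textit{realized in the box with field $\Gamma$} if
\begin{enumerate}
\item its curves are solutions of $\gamma''(t)=\Gamma(t,\gamma(t))$ with $|\gamma-\ell|<r$ and $|\gamma'-\ell'|<r$ on $[t_0-r,t_0+r]$;
\item its points lie in the interior of the box and on none of the curves; and
\item the sign of the curve $\gamma$ and the point $(t,z)$ is the sign of $z-\gamma(t)$.
\end{enumerate}

\begin{proposition}\label{prop:realize}
For every box, all integers $k,n\geq0$ and every $\varepsilon>0$, some pattern of depth $k$ is realized in the box with a field satisfying $\|\Gamma\|_{C^n}<\varepsilon$.
\end{proposition}

Property (P1) is obtained by counting sign vectors, a method due to \cite{afr1985} and applied to randomly signed incidence structures by \cite{amy2016}. The grid that we use, and the idea of obtaining many arrangements by bending lines at their incidences, are standard in discrete geometry; see \cite{matousek2002}.

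After a change of coordinates, the curves become geodesics of a geometry in which the penalties for being on their wrong sides are all geodesically convex. That is why the scoring functions in Theorem~\ref{th:gap} are well posed.

%%%%%%%%
\section{Conclusion}\label{s:conclusion}
%%%%%%%%

Requiring a convex score does not reduce the supply of regular functionals, but it can increase the dimension of the forecast without bound. The one-dimensional theory, in which convexity is free, has no analogue in two dimensions. For Huber functionals, minimal Huber loss and expected shortfall, on the other hand, a change of coordinates is all that is needed.

Two limitations should be noted. Theorem~\ref{th:existence} rests on compactness and gives no practical estimate of the dimension. The functionals of Theorem~\ref{th:gap} are built for the purpose. We do not know whether a classical functional, such as the Cauchy location--scale functional on its whole domain, has infinite convex elicitation complexity.

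\appendix

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Suppose that (2) holds. The expected scores are uniformly strongly convex and their gradients at the origin are bounded over $\F$. So their minimizers are unique and bounded, and therefore form a regular functional. This gives (1).

For the converse we may assume that $\T$ itself is regular. We will twice use the following fact. Given $r>0$ and a locally bounded function $b$ on a Euclidean space, there is a smooth convex function $\Psi$ with
\begin{equation}\label{eq:barrier}
\Psi(u)=0\ \text{ for }|u|\leq r,\qquad \nabla^2\Psi(u)\succeq b(u)I\ \text{ for }|u|\geq2r.
\end{equation}
Indeed, if $h$ is convex and nondecreasing then $h(|u|^2)$ has Hessian at least $2h'(|u|^2)I$, and $h'$ can be chosen to vanish up to $r^2$ and to be as large as required from $4r^2$ on.

\textit{Step 1: normalization.} Multiply $S$ by a smooth function of $x$ that has compact support in $O$ and equals $1$ near $\T(\F)$, and extend by zero to $\RRR^k$. Write $\|f\|=\sup(|f|+|\nabla f|+\|\nabla^2f\|)$. By (R1), the map $y\mapsto S(\cdot,y)$ is continuous in this norm, and $w(y)=1+\|S(\cdot,y)\|$ is continuous and uniformly integrable. Hence the injective map $F\mapsto wF/\EEE_Fw(Y)$ is continuous, and so is a homeomorphism of $\F$ onto a compact class. Replace $\F$ by this class and $S$ by $S/w$. Regularity is preserved, and if $L$ has the properties in (2) for the new problem then $wL$ has them for the old one. We may therefore assume that $\|S(\cdot,y)\|\leq1$ for all $y$.

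Put $f_F=\EEE_FS(\cdot,Y)$. Since $\nabla^2f_F(x)$ is jointly continuous and $\F$ is compact, there are $\lambda,\delta>0$ such that
\begin{equation}\label{eq:curvature}
\nabla^2f_F(x)\succeq3\lambda I\quad\text{whenever $F\in\F$ and $|x-\T(F)|\leq3\delta$.}
\end{equation}

\textit{Step 2: a finite-dimensional part and a convex remainder.} Let $\varepsilon=\lambda/4$. By Prokhorov's theorem there is a compact $C\subseteq\cY$ with $F(C)\geq1-\varepsilon$ for all $F\in\F$. Choose smooth functions $A_1,\dots,A_n$ on $\RRR^k$ such that the open sets $\{y:\|S(\cdot,y)-A_j\|<\varepsilon\}$ cover $C$. Choose continuous $\varphi_j\geq0$, each vanishing outside the corresponding set, whose sum is at most $1$ everywhere and equals $1$ on $C$. Then
\[
\Big\|S(\cdot,y)-\sum_{j=1}^n\varphi_j(y)A_j\Big\|\leq\varphi_0(y):=\varepsilon+1-\sum_{j=1}^n\varphi_j(y),\qquad \EEE_F\varphi_0(Y)\leq2\varepsilon.
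\]
Set $A_0(x)=-|x|^2/2$, and collect the $A_j$ and $\varphi_j$, including $j=0$, into vectors $A$ and $\varphi$. Define $R$ by
\begin{equation}\label{eq:split}
S(x,y)=A(x)\cdot\varphi(y)+R(x,y).
\end{equation}
Then $0\preceq\nabla^2R(x,y)\preceq2\varphi_0(y)I$. So $R(\cdot,y)$ is convex and $\EEE_F\nabla^2R(x,Y)\preceq\lambda I$. Also, $R$ and its first two derivatives are locally bounded in $x$, uniformly in $y$.

Write $a(F)=\EEE_F\varphi(Y)$. The set of pairs $(F,F')$ with $|\T(F)-\T(F')|\geq\delta/2$ is compact, and bounded continuous functions separate measures. We may thus append finitely many such functions to $\varphi$, and zeros to $A$, so that $a(F)\neq a(F')$ for all these pairs. Let $N$ be the final length of $\varphi$. By compactness, each $a(F')$ has a neighborhood in $\RRR^N$ such that $|\T(F)-\T(F')|<\delta/2$ whenever $a(F)$ lies in it. A partition of unity now gives a smooth $\tau:\RRR^N\to\RRR^k$ with
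\begin{equation}\label{eq:tau}
|\tau(a(F))-\T(F)|<\delta/2,\qquad F\in\F.
\end{equation}

\textit{Step 3: the surrogate.} Let $u=(m,z)\in\RRR^N\times\RRR^k$. Define
\[
\psi(u)=\tau(m)+z,\qquad g(m,z)=m\cdot A(\psi(u)).
\]
If $m=a(F)$ then $g=f_F\circ\psi-\EEE_FR(\psi,Y)$. By (\ref{eq:curvature}) and (\ref{eq:tau}), the Hessian of $g$ in $z$ is then at least $2\lambda I$ for $|z|\leq2\delta$. By continuity it is at least $\lambda I$ for $|z|\leq2\delta$ and all $m$ in an open set $W\supseteq a(\F)$. Let $\beta:\RRR^N\to[0,1]$ be smooth, compactly supported in $W$ and equal to $1$ near $a(\F)$. By (\ref{eq:barrier}) there is a smooth convex $\Psi_1$, vanishing for $|z|\leq\delta$, such that
\[
\tilde g(m,z)=\beta(m)g(m,z)+\tfrac\lambda2(1-\beta(m))|z|^2+\Psi_1(z)
\]
has Hessian in $z$ at least $\lambda I$ everywhere. For $K\geq1$ put
\[
L_K(u,y)=\tilde g(m,z)+R(\psi(u),y)+K\big(\tfrac12|m|^2-m\cdot\varphi(y)\big)+\frac{|A(\psi(u))|^2}{2K}.
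\]
Define $u_F=(m_F,z_F)$ by
\[
m_F=a(F)-A(\T(F))/K,\qquad z_F=\T(F)-\tau(m_F),
\]
so that $\psi(u_F)=\T(F)$. As $K\to\infty$, we have $m_F\to a(F)$ uniformly in $F$. Hence, for large $K$ and every $F$, we have $\beta=1$ near $m_F$ and $|z_F|<\delta$, so that $\tilde g=g$ near $u_F$. There, by (\ref{eq:split}),
\[
L_K(u,y)=S(x,y)+K\big(\tfrac12|\xi|^2-\xi\cdot\varphi(y)\big),\qquad x=\psi(u),\quad \xi=m+A(x)/K.
\]
As a function of $(x,\xi)$, the $F$-expectation of the right-hand side has a critical point at $(\T(F),a(F))$. These are the values of $x$ and $\xi$ at $u_F$. So $u_F$ is a critical point of $\EEE_FL_K(\cdot,Y)$.

\textit{Step 4: convexity.} Choose $r$ with $|u_F|<r$ for all $F\in\F$ and all $K\geq1$. On the ball $|u|\leq2r$, the Hessian of $\tilde g+R(\psi,y)$ is bounded uniformly in $y$, and its $z$-block is at least $\lambda I$. The third term of $L_K$ adds $KI$ to the $m$-block, which makes the sum at least $\frac\lambda2I$ when $K$ is large. The Hessian of the last term is $O(1/K)$. Fix $K$ so large that Step 3 applies and $\nabla^2L_K\succeq\frac\lambda4I$ on the ball for all $y$.

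By (\ref{eq:barrier}) there is a smooth convex $\Psi_2$, vanishing for $|u|\leq r$, such that $L=\frac4\lambda(L_K+\Psi_2)$ satisfies $\nabla^2L\succeq I$ on all of $\RRR^{N+k}$. This $L$ satisfies (R1). The point $u_F$ is still critical for $\EEE_FL(\cdot,Y)$, and so is its unique minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bayes}]
For part (1), put $\T=\sum_jc_jB_j$ and choose $\kappa>0$ with $\kappa|c_j|<1$ for all $j$. For $s\in(-1,1)$ and $t_j\in\RRR^{d_j}$, let $s_j=1+\kappa c_js>0$ and
\[
L(s,t_1,\dots,t_n,y)=\sum_{j=1}^ns_j\,\rho_j(t_j/s_j,y)-\log(1-s^2).
\]
The perspective $(s_j,t_j)\mapsto s_j\rho_j(t_j/s_j,y)$ of a convex function is convex, so $L$ is convex. The minimum of its expectation over the $t_j$ is attained and equals
\[
\sum_jB_j(F)+\kappa s\,\T(F)-\log(1-s^2).
\]
This has a unique minimizer $s\in(-1,1)$, at which $\T(F)=-2s/(\kappa(1-s^2))$. That formula is the link.

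The upper bound in part (2) follows from part (1) and (\ref{eq:es}). If the outcomes are bounded below, translate them so that $y\geq1$ and use (\ref{eq:fz0}). The minimum of its expectation over $t$ is $e^s\ES_\alpha(F)-s$, which is least exactly when $e^{-s}=\ES_\alpha(F)$.

For the lower bound, suppose that a surrogate of dimension one recovers $\ES_\alpha$ on the distributions on $y_0<y_1<y_2$. Let $u$ be a minimizer for $p=(\alpha,\frac{1-\alpha}2,\frac{1-\alpha}2)$. There are subgradients $V_i$ of $L(\cdot,y_i)$ at $u$ with $\sum p_iV_i=0$. Choose a nonzero $w\in\RRR^3$ with $\sum w_i=\sum w_iV_i=0$. Then $u$ is a minimizer for $p+tw$ whenever $|t|$ is small, so $\ES_\alpha(p+tw)$ is constant. Near $p$, expected shortfall is the minimum of the two affine functions obtained by taking $v=y_0$ and $v=y_1$ in (\ref{eq:es}), and these agree at $p$. Both must therefore have zero slope along $w$. The second gives $w_2=0$, and the first then gives $w_1=0$. So $w=0$, a contradiction.
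\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use two standard results. First, a sequence of closed convex subsets $K_n$ of a Euclidean space, all containing the origin, has a subsequence converging to a closed convex set $K$ in the following sense. Every point of $K$ is a limit of points $v_n\in K_n$, and every cluster point of a sequence $v_n\in K_n$ lies in $K$ \citep[Proposition~4.15 and Theorem~4.18]{rw1998}. Second, if $f$ is a real Lipschitz function on a set $E\subseteq\RRR^d$ with $\cH^{k+1}(E)=0$, then $\cH^k(E\cap f^{-1}(c))=0$ for almost every $c$. This is a case of Eilenberg's inequality \citep[2.10.25]{federer1969}.

We argue by induction on the depth. Depth $0$ is trivial, since $\Min(U,L)$ is nonempty. Take a pattern of depth $k+1$, with outcome set $\cY$, and fix $\eta>0$. Let $\delta'>0$ be a constant that works for all its parts with $\eta/2$ in place of $\eta$. Choose $\theta>0$ with
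\begin{equation}\label{eq:theta}
2\theta|\cY|\leq\min(\delta',\eta).
\end{equation}
If the conclusion fails, then for each $n$ there is an $(\eta,1/n)$-separating system $(U_n,L_n)$ with $\cH^{k+1}(\Min(U_n,L_n))=0$.

Write $\one_\sigma$ for the indicator vector of $\sigma\subseteq\cY$, and put $\one=\one_\cY$ and $e_y=\one_{\{y\}}$. Let $\Delta(\sigma)$ be the closed simplex of probability vectors supported in $\sigma$. Let $\cY_Z\subseteq\cY$ be the outcome set of a part $Z$. The norm on $\RRR^\cY$ is the maximum norm.

\textit{Step 1: a limiting set of score vectors.} Subtracting a constant vector from $L_n$, or multiplying it by a positive number, changes no minimizers. So we may assume that $L_n(u_n^*)=0$, where $u_n^*$ is a minimizer for $\one$. Let $M_n$ be the largest value of $\|L_n(u)\|$ as $u$ ranges over the minimizers for the vectors $p+\theta\one$ with $p\in\Delta(\cY)$. These minimizers form a compact set.

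Every outcome $y$ is satisfied by some point, so $e_y+\theta\one$ $\eta$-forces $y$ by (\ref{eq:theta}). These vectors are $1/n$-interior for large $n$. If $M_n=0$ then $u_n^*$ is a minimizer for all of them, contrary to separation. So for large $n$ we may rescale to make $M_n=1$.

The sets $K_n=L_n(U_n)+[0,\infty)^\cY$ are closed and convex. They contain $0$ and lie in the half-space $\one\cdot v\geq0$. Pass to a subsequence along which they converge to a set $K$, which then has the same properties. Put
\[
m_y=\inf_{v\in K}v_y\in[-\infty,0].
\]
Since $M_n=1$, there are $v\in K$ and $p\in\Delta(\cY)$ with $\|v\|=1$ and $(p+\theta\one)\cdot v\leq0$. Such a $v$ has a negative coordinate. Hence $m_y<0$ for at least one $y$.

\textit{Step 2: an outcome whose score can be lowered.} We claim that there are a part $Z$, an outcome $y$ that is harmless for $Z$, a vector $q\in(0,\infty)^\cY$, and real numbers $c_1>m_y$ and $C$, with the following two properties.
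\begin{enumerate}
\item[(a)] $q_{y'}\leq2\theta$ for every outcome $y'$ that is not harmless for $Z$.
\item[(b)] For all large $n$, all $p\in\Delta(\cY_Z)$ and every minimizer $u$ for $p+q$ in $(U_n,L_n)$, we have $L_{n,y}(u)\geq c_1$ and $\|L_n(u)\|\leq C$.
\end{enumerate}

If $m_y=-\infty$ for some $y$, let $Z$ be a part for which $y$ is harmless. Since $M_n=1$, we can take $q=\theta\one$, $c_1=-1$ and $C=1$.

Suppose now that $m=(m_y)$ is finite. For $v\in K$ and $\sigma\subseteq\cY$ put
\[
D_\sigma(v)=\sum_{y'\in\sigma}(v_{y'}-m_{y'})\geq0,
\]
and call $\sigma$ \textit{null} if $\inf_KD_\sigma=0$. Singletons are null, and so are subsets of null sets. The set $\cY$ is not null, because $D_\cY\geq-\one\cdot m>0$ on $K$. We first find a part $Z$, an outcome $y$ that is harmless for $Z$, and a null set $\sigma$, such that $\sigma\cup\{y\}$ is not null and either
\begin{enumerate}
\item[(i)] every member of $\sigma$ is harmless for $Z$, or
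\item[(ii)] $\sigma\supseteq\cY_Z$.
\end{enumerate}

Let $\Sigma_i$ be the set of outcomes that are harmless for $Z_i$. If some $\Sigma_i$ is not null, take $Z=Z_i$, choose a minimal subset of $\Sigma_i$ that is not null, and obtain $\sigma$ by removing one element $y$ from it. This gives (i).

Otherwise, fix $\xi>0$. For each $i\in I$ choose $v^i\in K$ with $D_{\Sigma_i}(v^i)\leq\xi$, and then $u_n^i\in U_n$ with $L_n(u_n^i)\leq v^i+o(1)$ coordinatewise. By (P1) there is a $j$ such that, for infinitely many $n$, some $u_n$ lies in both $\conv\{u_n^i:i\in I_j^+\}$ and $\conv\{u_n^i:i\in I_j^-\}$. If $y'=(\gamma,s)$ with $\gamma\in\Lambda_j$, then $y'\in\Sigma_i$ for all $i\in I_j^s$ by (P2). Convexity of $L_{n,y'}$ gives
\[
L_{n,y'}(u_n)\leq m_{y'}+\xi+o(1).
\]
For every other outcome $y'$, it gives $L_{n,y'}(u_n)\leq\max_iv^i_{y'}+o(1)$. The vector of these limiting upper bounds belongs to $K$. As $\xi$ is arbitrary and $J$ is finite, $\Lambda_j\times\{+,-\}$ is null for some $j$. Let $\sigma$ be a maximal null set containing it, and pick $y\notin\sigma$. By (P3), $y$ is harmless for $Z=Z_j^1$ or for $Z=Z_j^2$. This gives (ii).

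Next write $3\omega=\inf_KD_{\sigma\cup\{y\}}>0$. We choose $q$ so that, for all $p\in\Delta(\cY_Z)$, every minimizer $v$ of $(p+q)\cdot v$ over $K$ has $D_\sigma(v)\leq\omega$. In both cases we use the inequality $(p+q)\cdot(v-m)\leq(p+q)\cdot(\bar v-m)$ for a fixed $\bar v\in K$.

In case (i), choose $\bar v$ with $D_\sigma(\bar v)\leq\omega/2$, and let $q=\theta\one+N\one_\sigma$. Then
\[
ND_\sigma(v)\leq(1+\theta)D_\cY(\bar v)+N\omega/2,
\]
and a large $N$ suffices. In case (ii), choose $\bar v$ with $(1+\theta)D_\sigma(\bar v)\leq\theta\omega/2$, and let $q=\theta\one_\sigma+\tau\one$ with $0<\tau\leq\theta$. Since $p$ is supported in $\sigma$,
\[
\theta D_\sigma(v)\leq\theta\omega/2+\tau D_\cY(\bar v),
\]
and a small $\tau$ suffices. In both cases (a) holds, and every such minimizer satisfies
\begin{equation}\label{eq:excess}
v_y\geq m_y+2\omega.
\end{equation}

It remains to return to finite $n$. Choose $C$ such that $\|v\|<C$ whenever $v\geq m$ and $(p+q)\cdot v\leq0$ for some $p\in\Delta(\cY_Z)$. Let $p_n\in\Delta(\cY_Z)$ be arbitrary, and let $v_n$ minimize $(p_n+q)\cdot v$ over $K_n$. Then $(p_n+q)\cdot v_n\leq0$. If $\|v_n\|>C$ infinitely often, the points $Cv_n/\|v_n\|\in K_n$ have a cluster point in $K$ that contradicts the choice of $C$. So $\|v_n\|\leq C$ eventually. If $(p,v)$ is a cluster point of $(p_n,v_n)$, then $v$ minimizes $(p+q)\cdot v$ over $K$, because every point of $K$ is a limit of points of $K_n$. So $v$ satisfies (\ref{eq:excess}). Since $p_n$ and $v_n$ were arbitrary, (b) holds with $c_1=m_y+\omega$. This proves the claim.

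\textit{Step 3: slicing.} Choose $v^\circ\in K$ and $c_0$ with $v^\circ_y<c_0<c_1$, and choose $u_n^\circ\in U_n$ with $L_n(u_n^\circ)\leq v^\circ+o(1)$. For large $n$ and $c\in(c_0,c_1)$, define a convex system for the pattern $Z$ by
\[
U'=\{u\in U_n:L_{n,y}(u)\leq c\},\qquad L'_{y'}=L_{n,y'}+q\cdot L_n\quad(y'\in\cY_Z).
\]
Let $p\in\Delta(\cY_Z)$, and let $u$ minimize $p\cdot L'=(p+q)\cdot L_n$ over $U'$. The point $u_n^\circ$ satisfies the constraint strictly. So there is a Lagrange multiplier $t\geq0$ such that $t(L_{n,y}(u)-c)=0$ and $u$ is a minimizer in $(U_n,L_n)$ for
\[
\mu=p+q+te_y.
\]
If $t=0$ then (b) gives $L_{n,y}(u)\geq c_1>c$, which is impossible. Hence $L_{n,y}(u)=c$, and
\begin{equation}\label{eq:slice}
\Min(U',L')\subseteq\Min(U_n,L_n)\cap L_{n,y}^{-1}(c).
\end{equation}
Comparing $u$ with $u_n^\circ$ gives
\[
t\,\big(c-L_{n,y}(u_n^\circ)\big)\leq(p+q)\cdot L_n(u_n^\circ)-\min_{U_n}(p+q)\cdot L_n.
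\]
For large $n$ the factor multiplying $t$ is at least $(c_0-v_y^\circ)/2$, and the right-hand side is bounded above by (b). So $t$ is bounded independently of $n$, $c$ and $p$. As $q$ is strictly positive, we can fix an $n$ for which all the vectors $\mu$ that arise are $1/n$-interior.

Suppose now that, within the pattern $Z$, the vector $p$ is $\delta'$-interior and $\eta/2$-forces $y'$, by way of a point $x$ of $Z$. This point fails one outcome of each curve of $Z$, so $\err(p,x)\geq\delta'$. It satisfies every outcome that is harmless for $Z$, including $y$. By (a) and (\ref{eq:theta}),
\[
\err(\mu,x)\leq\err(p,x)+2\theta|\cY|\leq2\err(p,x)\leq\eta\,p_{y'}\leq\eta\,\mu_{y'}.
\]
So $\mu$ $\eta$-forces $y'$ in the full pattern. Since $(U_n,L_n)$ is $(\eta,1/n)$-separating, it follows that $(U',L')$ is $(\eta/2,\delta')$-separating for $Z$.

By the induction hypothesis and (\ref{eq:slice}), the set $\Min(U_n,L_n)\cap L_{n,y}^{-1}(c)$ has positive $\cH^k$ measure for every $c\in(c_0,c_1)$. This contradicts Eilenberg's inequality and completes the induction. The last assertion follows because $\cH^{d+1}(\RRR^d)=0$.
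\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
\textit{Step 1: a signed incidence structure with property \textup{(P1)}.} Let $m=8(2d+1)$ and $N=4m^3$. Let $x_i$ ($i\in I$) be the $N$ points of the grid $\{1,\dots,m\}\times\{1,\dots,4m^2\}$. Let $\ell_j$ ($j\in J$) be the $N$ lines $z=at+b$ with integers $1\leq a\leq2m$ and $1\leq b\leq2m^2$. Each line contains exactly $m$ grid points. So there are $2^{mN}$ ways to split, for every $j$, the set $\{i:x_i\in\ell_j\}$ into $I_j^+$ and $I_j^-$.

Suppose that (P1) fails for one of these choices. Then there are points $u^i\in\RRR^d$ and affine functions $g_j$ on $\RRR^d$ such that $g_j(u^i)$ is positive for $i\in I_j^+$ and negative for $i\in I_j^-$. The numbers $g_j(u^i)$ are $mN$ quadratic polynomials in the $\nu=(2d+1)N$ coordinates and coefficients. By the theorem of \cite{warren1968}, $M\geq\nu$ real polynomials of degree at most $D$ in $\nu$ variables attain at most $(4eDM/\nu)^\nu$ sign vectors without zero entries. Here that bound is $(64e)^\nu<256^\nu=2^{mN}$. So some choice satisfies (P1), and we fix it.

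Apply a generic projective transformation, so that no line is vertical and no two are parallel. Add a line $\ell_i$ through each $x_i$, preserving both properties. On each $\ell_j$ with $j\in J$, mark two points $x_j^1$ and $x_j^2$ such that all crossings of $\ell_j$ with the other lines lie strictly between them. These two points are on opposite sides of every other line. We call the $x_i$, $x_j^1$ and $x_j^2$ the \textit{marked points}. The \textit{own line} of $x_i$ is $\ell_i$, and that of $x_j^1$ and $x_j^2$ is $\ell_j$.

\textit{Step 2: bending the lines.} We use induction on $k$. For $k=0$, take $\Gamma=0$, the axis of the box, and one interior point off the axis. Suppose that the result holds for $k$, and consider a box with axis $\ell$, central abscissa $t_0$ and radius $r$. Apply the affine map
\[
(t,z)\mapsto\big(t_0+\lambda t,\ \ell(t_0+\lambda t)+\lambda^2z\big)
\]
to the configuration of Step 1. For small $\lambda>0$, the marked points are interior to the box, and every line differs from $\ell$ by less than $r$, in value and in slope, on $[t_0-r,t_0+r]$.

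For $j\in J$ choose a smooth function $b_j(t)$ with the following properties. Its support lies strictly between the abscissae of $x_j^1$ and $x_j^2$. It is constant near the abscissa of each crossing of $\ell_j$ with another line. At the abscissa of $x_i$ it equals $-1$ if $i\in I_j^+$ and $1$ if $i\in I_j^-$. Let $\chi$ be smooth and equal to $1$ near $0$. If the support of $\chi$ is small enough, then the support of $b_j''(t)\chi(z-\ell_j(t))$ is interior to the box and misses every line other than $\ell_j$. Put
\[
\Gamma_0(t,z)=\kappa\sum_{j\in J}b_j''(t)\chi(z-\ell_j(t)),\qquad \gamma_j=\ell_j+\kappa b_j\ \ (j\in J),\qquad\gamma_i=\ell_i\ \ (i\in I).
\]
For small $\kappa>0$ we have $\|\Gamma_0\|_{C^n}<\varepsilon/2$, and all these curves solve $\gamma''=\Gamma_0(t,\gamma)$ and obey the strict bounds required in the box. Moreover,
\begin{enumerate}
\item[(A)] $x_i$ is strictly above $\gamma_j$ if $i\in I_j^+$, and strictly below it if $i\in I_j^-$;
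\item[(B)] $x_j^1$ and $x_j^2$ are strictly on opposite sides of each of these curves other than $\gamma_j$.
\end{enumerate}
Near each marked point, $\Gamma_0$ vanishes and the point's own line has not been bent.

\textit{Step 3: inserting the parts.} Center a box of radius $r'$ at each marked point, with the point's own line as axis. For small $r'$ these boxes are disjoint, lie in the interior of the large box, and miss the support of $\Gamma_0$. In each, realize a pattern of depth $k$ with a field of $C^n$ norm less than $r'$. Let $\Gamma$ be the sum of $\Gamma_0$ and all these fields, so that $\|\Gamma\|_{C^n}<\varepsilon$ for small $r'$.

Within its small box, each curve of a small pattern solves $\gamma''=\Gamma(t,\gamma)$. Continue it outside that box as a solution of this equation, which leaves the small pattern unchanged. Its \textit{parent} is the curve $\gamma_i$ or $\gamma_j$ obtained from the axis of its box. At the marked abscissa, its value and slope are within $r'$ of those of its parent, and it satisfies $\gamma''=\Gamma_0(t,\gamma)+O(r')$ everywhere. By Gronwall's inequality it is within $O(r')$ of its parent in $C^1[t_0-r,t_0+r]$. The points of each small pattern are within $O(r')$ of their marked point.

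Take the pattern formed by all the curves and points of the small patterns, moving the points slightly, if necessary, so that none lies on a curve. For small $r'$ it is realized in the large box, (A) gives (P2), and (B) gives (P3). So it has depth $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We begin with part (1). By Proposition~\ref{prop:realize}, some pattern of depth $d+1$ is realized in the box $[-\frac12,\frac12]^2$ with a field $\Gamma$ satisfying $|\Gamma|\leq1$ and $|\partial\Gamma/\partial z|\leq1$. Let $\cY$ be its set of outcomes.

\textit{Step 1: a geometry in which the penalties are convex.} Replace each curve $\gamma$ by $t\mapsto\cosh t\cdot\gamma(\tanh t)$, and each point $(\tanh t,\zeta)$ by $(t,\zeta\cosh t)$. All signs are preserved. Differentiating twice shows that the new curves solve
\begin{equation}\label{eq:ode}
\gamma''=\Phi(t,\gamma),\qquad\Phi(t,z)=z+\frac{\Gamma(\tanh t,\,z/\cosh t)}{\cosh^3t}.
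\end{equation}
The function $\Phi$ is nondecreasing in $z$, and $\Phi(t,z)-z$ is bounded.

Call a path $s\mapsto(t(s),z(s))$ a \textit{geodesic} if $\ddot t=0$ and $\ddot z=\Phi(t,z)\dot t^2$. There is a geodesic with any given initial point and velocity. Any two points $(t_0,z_0)$ and $(t_1,z_1)$ are joined by a geodesic. If $t_0=t_1$, take a vertical segment. Otherwise, the solution of (\ref{eq:ode}) with $\gamma(t_0)=z_0$ and $\gamma'(t_0)=a$ has $\gamma(t_1)=a\sinh(t_1-t_0)+O(1)$ by variation of constants. This is continuous in $a$, and so takes the value $z_1$.

Let $\gamma$ be any solution of (\ref{eq:ode}), and let $\rho=\pm(z-\gamma(t))$. Along a geodesic,
\begin{equation}\label{eq:jacobi}
\rho\,\ddot\rho=\dot t^2\,(z-\gamma(t))\big(\Phi(t,z)-\Phi(t,\gamma(t))\big)\geq0.
\end{equation}
Fix a smooth convex function $h$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. By (\ref{eq:jacobi}), the second derivative $h''(\rho)\dot\rho^2+h'(\rho)\ddot\rho$ of $h(\rho)$ along a geodesic is nonnegative. Fix also one solution $\gamma_0$ of (\ref{eq:ode}), and put
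\[
f_0(t,z)=t^2+(z-\gamma_0(t))^2.
\]
This function tends to infinity at infinity. By (\ref{eq:jacobi}), its second derivative along every nonconstant geodesic is strictly positive.

\textit{Step 2: the scoring function.} For each curve $\gamma$ of the pattern, let $\gamma^\pm$ be the solutions of (\ref{eq:ode}) with $\gamma^\pm(0)=\gamma(0)\pm\kappa$ and slope $\gamma'(0)$ at $0$. By (\ref{eq:jacobi}), the function $(\gamma^\pm-\gamma)^2$ is convex, and it has a critical point at $0$. Hence $\gamma^+\geq\gamma+\kappa$ and $\gamma^-\leq\gamma-\kappa$ everywhere. Define
\[
f_{(\gamma,+)}(t,z)=h(\gamma^+(t)-z),\qquad f_{(\gamma,-)}(t,z)=h(z-\gamma^-(t)).
\]
Choose $\kappa\in(0,1)$ so small that $f_y(x)=0$ whenever $x$ is a point of the pattern that satisfies $y$. For opposite outcomes $y$ and $\bar y$, the two arguments of $h$ sum to at least $2\kappa$, so
\begin{equation}\label{eq:margin}
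\max(f_y,f_{\bar y})\geq h(\kappa)\quad\text{on }\RRR^2.
\end{equation}
Let $C$ be an upper bound for $f_0$ and all the $f_y$ at the points of the pattern. Choose $\eta>0$ with $2C\eta<h(\kappa)$, and let $\delta\in(0,1)$ be given by Proposition~\ref{prop:lower} for this $\eta$. Set
\[
S(x,y)=f_y(x)+\delta f_0(x).
\]
Every expected score is smooth and tends to infinity at infinity, so it has a global minimizer. It has strictly positive second derivative along nonconstant geodesics, and any two points are joined by one, so it has no other critical point. At the critical point, the second derivative along a geodesic is the Hessian evaluated at the velocity. The Hessian is therefore positive definite, and $S$ is well posed.

\textit{Step 3: the lower bound.} Let $p$ be a $\delta$-interior probability vector that $\eta$-forces $y$ by way of the point $x$. Then $\delta\leq\err(p,x)\leq\eta p_y$, and so
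\[
p_yf_y(\T(p))\leq\EEE_pS(\T(p),Y)\leq\EEE_pS(x,Y)\leq C\err(p,x)+C\delta\leq2C\eta\,p_y.
\]
Thus $f_y(\T(p))<h(\kappa)$. Call $(p,\bar p)$ a \textit{conflicting pair} if $p$ and $\bar p$ are $\delta$-interior probability vectors that $\eta$-force opposite outcomes. By (\ref{eq:margin}), $\T(p)\neq\T(\bar p)$ for every conflicting pair. These pairs form a compact set and $\T$ is continuous. So there is an $\varepsilon>0$ with $|\T(p)-\T(\bar p)|>2\varepsilon$ for all of them.

Suppose that a convex surrogate of dimension at most $d$ has $|\psi(u)-\T(p)|\leq\varepsilon$ for every $p$ and every minimizer $u$ for $p$. Then no conflicting pair has a common minimizer. Put $G(p)=\min_{u\in U}\sum_yp_yL(u,y)$. Since the minimum for $p+\bar p$ is attained,
\begin{equation}\label{eq:strict}
G(p+\bar p)>G(p)+G(\bar p)\quad\text{for every conflicting pair.}
\end{equation}
Exhaust $U$ by an increasing sequence of compact convex sets $U_n$, and let $G_n$ be the corresponding minima. The functions $G_n$ and $G$ are finite and concave, hence continuous, on $(0,\infty)^\cY$. By Dini's theorem, $G_n\downarrow G$ uniformly on compact sets. So (\ref{eq:strict}) holds for $G_n$ when $n$ is large, and then no conflicting pair has a common minimizer in $U_n$. Each $L(\cdot,y)$ is Lipschitz on $U_n$. We have obtained an $(\eta,\delta)$-separating convex system for a pattern of depth $d+1$, contrary to Proposition~\ref{prop:lower}. This proves part (1).

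For part (2), choose disjoint boxes inside $[-\frac12,\frac12]^2$ with axis $0$, one for each $d\geq1$. In the $d$th box realize a pattern of depth $d+1$, relative to dimension $d$, with a field $\Gamma_d$ satisfying $\|\Gamma_d\|_{C^d}<2^{-d}$. Then $\Gamma=\sum_d\Gamma_d$ is smooth, satisfies the bounds used above, and agrees with $\Gamma_d$ on the $d$th box. Continue all curves outside their boxes as solutions for $\Gamma$. Carry out Steps 1 and 2 for each pattern, with this common field and with common $h$ and $f_0$. This gives outcome sets $\cY_d$ and constants $\delta_d\in(0,1)$. On the disjoint union $\cY$ of the $\cY_d$, put
\[
S(x,y)=f_y(x)+\delta_df_0(x),\qquad y\in\cY_d.
\]
The curves $\gamma^\pm$ all solve (\ref{eq:ode}) with uniformly bounded initial data. Hence $S$ and each of its derivatives are locally bounded in $x$, uniformly in $y$, and we may differentiate under every expectation. Every expected score contains a positive multiple of $f_0$, so the argument of Step 2 shows that $S$ is well posed. A convex surrogate of dimension $d$ that recovered its functional would do so for the distributions on $\cY_d$, which Step 3 rules out.
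\end{proof}

\end{document}
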